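\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assume}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}

\title{k-core in arbitrary percolated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all possible sizes of the $k$-core, $k\ge3$, of a percolated graph about which only the local structure is known. Suppose that edges are kept independently with small probabilities, that expected degrees are bounded, and that the local limit is the branching process of a graphon $W$. Under a continuity assumption we show that
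\[
n\kappa_-(W)-o_p(n)\le \text{size of $k$-core}\le n\kappa_+(W)+o_p(n),
\]
and that every value in between is attained. Here $\kappa_+$ comes from the largest critical point of an explicit functional and $\kappa_-$ from its global maximizer. In particular, above the $(k-1)$-orientability threshold every regular graph of growing degree behaves like the complete graph. For spread-out percolation on $\Z^D$, $D\ge2$, an infinite $k$-core appears at this threshold, and not at the mean-field one. We also improve both bounds in a problem of Bukh, Krivelevich and Narayanan on cores in random subgraphs of graphs with given minimum degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge3$. Deleting vertices of degree less than $k$ from a graph for as long as possible leaves its $k$-core. Pittel, Spencer and Wormald \cite{PSW} showed that a $k$-core of linear size appears suddenly in $G(n,c/n)$ when $c$ passes a constant $c_k$. Its density is the probability of an event $\A$ for the branching process that describes the graph locally. The same formula holds for random graphs with given degrees \cite{JL}, for inhomogeneous random graphs \cite{Rio}, and, by a theorem of Bayraktar, Chakraborty and Zhang \cite{BCZ}, for percolation on convergent dense graph sequences. Each of these results uses global information about the graph. In general the branching process gives only an upper bound, and Dhara, Pandey and Schulman \cite{DPS} recently gave an abstract condition on a graph sequence that is equivalent to equality. For the $2$-core, expansion is enough \cite{BZ}.

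This article asks what can be said with no global information. We allow any graph of large degree, dense or sparse, connected or not. When the local limit is the branching process of a graphon $W$, we show that the possible limiting densities of the $k$-core form exactly an interval
\[
[\kappa_-(W),\kappa_+(W)].
\]
The upper end is the probability of $\A$. It corresponds to the largest critical point of a functional $U_W$, while the lower end corresponds to the global maximizer of $U_W$. Hence the branching process determines the size of the $k$-core if and only if the largest critical point is a global maximizer.

For regular graphs this produces a second threshold $c_k^*>c_k$, namely the $(k-1)$-orientability threshold of $G(n,c/n)$ \cite{CSW,FR}. Above $c_k^*$ the formula of \cite{PSW} holds for \emph{every} regular graph of growing degree. Between $c_k$ and $c_k^*$ it fails for a standard model. Penrose \cite{Pen} proved that spread-out percolation on $\Z^D$ has asymptotically the mean-field critical point. We prove that its $k$-core does not: the threshold is $c_k^*$ in every dimension $D\ge2$. The reason is that a rare hole grows and destroys the core, a mechanism observed in simulations in \cite{Xue}. Finally, we compare the probability of such a hole with the probability of a small core. This shows that neither of the known bounds in a problem of Bukh, Krivelevich and Narayanan \cite{BKN} is tight.

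We now describe the proofs and the ideas they borrow. The $k$-core is not a local quantity, but the maximum of $e(S)-(k-1)|S|$ over vertex sets $S$ is, and the smallest optimal set lies in the $k$-core. This locality is due to Anantharam and Salez \cite{AS}, who also evaluate the limit for single-type branching processes. The case of regular graphs above $c_k^*$ can also be extracted from \cite{AS,CSW,FR}. Our task is to evaluate the maximum for arbitrary edge probabilities. For the lower estimate we interpolate along an adaptively chosen path, as in \cite{BM,Mou}. The Harris inequality gives the error term a sign, so no overlap concentration is needed. For the upper estimate we use spatial coupling, which comes from coding theory \cite{KRU,YJNP} and was turned into a proof technique in \cite{GMU}. Its effect on cores in the homogeneous case was found in \cite{HMU,Wal}. On the lattice, the difficulty is that peeling for a bounded time always leaves survivors, so a hole is never exactly empty. We avoid this by examining the vertex of the core that is closest to the hole.

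Section~\ref{sec:main} contains the statements. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two general bounds, and Section~\ref{sec:sharp} shows that they are sharp. Section~\ref{sec:lattice} treats the lattice, and Section~\ref{sec:bkn} the problem of \cite{BKN}.

\section{Main results and discussions}\label{sec:main}

Write $\ell=k-1$ and $\Psi_j(\lambda)=\P(\Poi(\lambda)\ge j)$, and let $C_k(G)$ be the number of vertices in the $k$-core of $G$. A graphon is a bounded symmetric measurable function $W:[0,1]^2\to[0,\infty)$, and $W\beta(x)=\int W(x,y)\beta(y)\,dy$. In the branching process $X^W$ the root has a uniform type in $[0,1]$, and the types of the children of a particle of type $x$ form a Poisson process of intensity $W(x,y)\,dy$. Let $\A_r$ be the event that the root has at least $k$ children that are roots of $\ell$-ary trees of height $r-1$, and let $\A=\bigcap_r\A_r$. If $\beta^+$ is the largest solution of
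\begin{equation}\label{eq:fixed}
\beta=\Psi_\ell(W\beta),
\end{equation}
obtained by iteration from $\beta\equiv1$, then
\[
\kappa_+(W):=\P_{X^W}(\A)=\int\Psi_k(W\beta^+).
\]

Define the convex function $I(b)=\int_0^b\Psi_\ell^{-1}(a)\,da$ on $[0,1]$. Differentiation shows that
\begin{equation}\label{eq:I}
I(\Psi_\ell(\lambda))=\ell\,\Psi_k(\lambda).
\end{equation}
For measurable $\beta:[0,1]\to[0,1]$ put
\[
Q_W(\beta)=\frac12\int\beta\,W\beta,\qquad H(\beta)=\int I(\beta),\qquad U_W=Q_W-H .
\]
The critical points of $U_W$ are the solutions of \eqref{eq:fixed}. Let $\Lambda(W)=\max U_W$ and
\[
\kappa_-(W)=\max\Big\{\int\Psi_k(W\beta):\ U_W(\beta)=\Lambda(W)\Big\}.
\]
Both maxima are attained, by Lemma~\ref{lem:var}.

We identify a symmetric non-negative $n\times n$ matrix $P=(p_{uv})$ with the step graphon taking the values $np_{uv}$. Thus in $X^P$ a particle of type $u$ has $\Poi(p_{uv})$ children of type $v$. If $P$ has zero diagonal and entries at most $1$, let $\G(P)$ be the random graph in which each edge $uv$ is present independently with probability $p_{uv}$. For a graph $G$, let $G(p)$ be the subgraph that keeps each edge independently with probability $p$.

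\begin{assume}\label{ass}
The matrices $P_n$ have zero diagonal and order $n$, where $n\to\infty$, possibly along a subsequence. Their largest entries tend to $0$, and their row sums are at most a constant $\Delta$.
\end{assume}

This covers the model of \cite{BCZ}. It also covers $G_n(c/d_n)$ for any graphs $G_n$ of maximum degree $d_n\to\infty$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, for every $s\in(0,1)$ and $r\ge1$,
\[
n\kappa_-((1-s)P_n)-o_p(n)\le C_k(\G(P_n))\le n\P_{X^{P_n}}(\A_r)+o_p(n).
\]
\end{thm}

We write $X^{P_n}\to X^W$ if, for every $r$, the first $r$ generations converge in distribution as unlabelled rooted trees. This is much weaker than convergence in the cut metric.

\begin{thm}\label{thm:range}
Let $W$ be a graphon such that $t\mapsto\kappa_-(tW)$ and $t\mapsto\kappa_+(tW)$ are continuous at $t=1$.
\begin{enumerate}[(i)]
\item If Assumption~\ref{ass} holds and $X^{P_n}\to X^W$, then
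\[
n\kappa_-(W)-o_p(n)\le C_k(\G(P_n))\le n\kappa_+(W)+o_p(n).
\]
\item For every $\kappa\in[\kappa_-(W),\kappa_+(W)]$ there is such a sequence with $C_k(\G(P_n))=n\kappa+o_p(n)$.
\end{enumerate}
The interval is a single point if and only if $\beta^+$ maximizes $U_W$.
\end{thm}

\begin{rmk}
Both $\kappa_\pm(tW)$ are non-decreasing in $t$, so the continuity assumption holds for $cW$ for all but countably many $c$.
\end{rmk}

To specialize to regular graphs, let
\[
c_k=\min_{\lambda>0}\frac{\lambda}{\Psi_\ell(\lambda)},\qquad
c_k^*=\min_{0<b\le1}\frac{2I(b)}{b^2}=\min_{\lambda>0}\frac{2\ell\,\Psi_k(\lambda)}{\Psi_\ell(\lambda)^2}.
\]
Then $c_k<c_k^*$; for instance $c_3\approx3.351$ and $c_3^*\approx3.588$. For $c>c_k$, let $\mu(c)$ be the largest solution of $\mu=c\Psi_\ell(\mu)$. Then $\theta(c)=\Psi_k(\mu(c))$ is the limiting density of the $k$-core of $G(n,c/n)$ \cite{PSW}.

\begin{cor}\label{cor:reg}
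Let $G_n$ be a $d_n$-regular graph on $n$ vertices, where $d_n\to\infty$.
\begin{enumerate}[(i)]
\item If $c<c_k$, then $C_k(G_n(c/d_n))=o_p(n)$.
\item If $c>c_k^*$, then $C_k(G_n(c/d_n))=n\theta(c)+o_p(n)$.
\item If $c_k<c<c_k^*$, then every $\kappa\in[0,\theta(c)]$ is the limit in probability of $C_k(G_n(c/d_n))/n$ for some such sequence.
\end{enumerate}
\end{cor}

The lower end is attained on lattices. Join distinct points of $\Z^D$ whose Euclidean distance is at most $R$, and let $d$ be the degree of this graph. Keep each edge with probability $c/d$. Let $K$ be the $k$-core of the result, that is, the union of all its finite or infinite subgraphs of minimum degree at least $k$.

\begin{thm}\label{thm:lattice}
Fix $D\ge2$ and $c>0$, and let $R\to\infty$.
\begin{enumerate}[(i)]
\item If $c<c_k^*$, then $\P(0\in K)\to0$, and for large $R$ all components of $K$ are almost surely finite. We also have $\P(0\in K)\to0$ on the torus $(\Z/N\Z)^D$, provided that $(\log N)/d\to\infty$.
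\item If $c>c_k^*$, then $\P(0\in K)\to\theta(c)$, and for large $R$ almost surely $K$ has an infinite component.
\end{enumerate}
\end{thm}

Our last result concerns the existence of a core, when its order grows with the degree. Problem~1.3 of \cite{BKN} asks for the largest $t$ such that $G(1/2)$ is likely to have a non-empty $t$-core whenever $G$ has minimum degree at least $d$. Counting edges gives $t\ge(1/4-o(1))d$, and it is proved in \cite{BKN} that $t\le(1/3+o(1))d$. It is also shown there that just above $d/4$ the core can be an exponentially small fraction of the graph. So the lower bound cannot be improved by finding a large core.

\begin{thm}\label{thm:bkn}
The following hold as $d\to\infty$.
\begin{enumerate}[(i)]
\item Uniformly over finite graphs $G$ of minimum degree at least $d$, the $\lceil0.2505d\rceil$-core of $G(1/2)$ is non-empty with probability $1-o(1)$.
\item There are graphs $G$ of minimum degree $(1-o(1))d$ for which the $\lceil0.32d\rceil$-core of $G(1/2)$ is empty with probability $1-o(1)$.
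\end{enumerate}
\end{thm}

\begin{rmk}
Thus the answer to the problem is neither $d/4$ nor $d/3$. We have not optimized the constants, and we do not determine the true one.
\end{rmk}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

This bound is standard. We include it because we need two estimates from its proof.

\begin{lem}\label{lem:local}
Let $P$ have zero diagonal, entries at most $\vep\le1/2$ and row sums at most $\Delta$. There is $C=C(r,\Delta)$ such that the following holds for every $v$. The number $Z$ of vertices within distance $r$ of $v$ in $\G(P)$ satisfies $\E Z^2\le C$. With probability at least $1-C\vep$ in a suitable coupling, these vertices induce the first $r$ generations of $X^P$ started from type $v$.
\end{lem}

\begin{proof}
Explore in breadth-first order. The exploration tree is dominated by a branching process with $\Poi(2\Delta)$ offspring, which bounds $\E Z^2$. Couple the indicator of each edge $uw$ with a $\Poi(p_{uw})$ variable. At a given $u$ this fails with probability at most $\sum_wp_{uw}^2\le\vep\Delta$. The only other failure is an extra edge or child between two discovered vertices, which has probability $O(\vep\E Z^2)$.
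\end{proof}

Let $Y$ count the vertices whose ball of radius $r$ is not a tree, or is a tree with property $\A_r$. Then $C_k\le Y$, and $\E Y\le n\P_{X^P}(\A_r)+C\vep n$. Adding an edge changes $Y$ by at most the number of vertices within distance $r$ of its ends. The Efron--Stein inequality and Lemma~\ref{lem:local} therefore give $\operatorname{Var}Y=O(n)$. This proves the upper bound. \qed

\medskip
Let $\beta_0=\mathbf 1$ and $\beta_{j+1}=\Psi_\ell(P\beta_j)$, so that $\beta_j(v)$ is the probability that a particle of type $v$ is the root of an $\ell$-ary tree of height $j$. The number of its children with this property is Poisson with mean $(P\beta_j)(v)$. Let $e_k$ be the number of edges in the $k$-core of $\G(P)$. We have $\E[\Poi(\lambda)\mathbf 1\{\Poi(\lambda)\ge k\}]=\lambda\Psi_\ell(\lambda)$ and $\beta_{j+1}\le\beta_j$. So Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality give, with $C=C(j,\Delta)$,
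\begin{equation}\label{eq:first}
\E C_k\le\sum_v\Psi_k((P\beta_j)(v))+C\vep n,\qquad
\E e_k\le\tfrac12\langle\beta_j,P\beta_j\rangle+C\sqrt\vep\,n .
\end{equation}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

For a finite graph $G$, let $e(S)$ be the number of edges contained in $S$, and put
\[
M(G)=\max_{S\subset V(G)}\big(e(S)-\ell|S|\big).
\]
The plan is to show that $M(\G(P))$ is close to $n\Lambda(P)$, and then to recover the size of an optimal set by thinning the edges. We begin with two elementary lemmas.

\begin{lem}\label{lem:var}
The functional $U_W$ attains its maximum, and every maximizer solves \eqref{eq:fixed}. The function $g(t)=\Lambda(tW)$ is convex. Some maximizer $\gamma$ of $U_W$ has the largest value of $H$ among all maximizers, and it satisfies
\[
Q_W(\gamma)=g'_+(1),\qquad H(\gamma)=\ell\kappa_-(W)=g'_+(1)-g(1).
\]
\end{lem}

\begin{proof}
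The $[0,1]$-valued functions form a weakly compact subset of $L^2$. On it $Q_W$ is weakly continuous, because $W$ is a compact operator, and $H$ is weakly lower semicontinuous, because it is convex. So the maximizers form a non-empty compact set, and we take $\gamma$ to maximize $Q_W=\Lambda(W)+H$ on this set.

Let $\beta$ be a maximizer. Moving from $\beta$ towards any $\beta'$ and using the convexity of $H$ gives $\int\beta'\,W\beta-H(\beta')\le\int\beta\,W\beta-H(\beta)$. Pointwise optimization over $\beta'$ forces \eqref{eq:fixed}. By \eqref{eq:I}, $H(\beta)=\ell\int\Psi_k(W\beta)$.

The function $g$ is a maximum of affine functions, and $g(t)\ge g(1)+(t-1)Q_W(\gamma)$. If $\beta_t$ maximizes $U_{tW}$, then $g(t)\le g(1)+(t-1)Q_W(\beta_t)$. As $t\downarrow1$, every weak limit point of $\beta_t$ maximizes $U_W$. Hence $g'_+(1)=Q_W(\gamma)$.
\end{proof}

For a matrix $P$, solutions of \eqref{eq:fixed} are step functions. We may therefore work with vectors, for which $nU_P(\beta)=\frac12\langle\beta,P\beta\rangle-\sum_vI(\beta_v)$.

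In the next lemma $G$ may have multiple edges, and also edges with a single vertex. The function $f(S)=e(S)-\ell|S|$ is supermodular, so it has a smallest maximizer $S^-(G)$ and a largest maximizer $S^+(G)$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}[(i)]
\item If $G$ is a simple graph, then $S^-(G)$ lies in its $k$-core.
\item $M(G+e)-M(G)=\mathbf 1\{e\subset S^+(G)\}$, and $M(G)-M(G-e)=\mathbf 1\{e\subset S^-(G)\}$ for $e\in G$.
\item $S^+(G)\subset S^+(G+e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Removing a vertex from $S^-$ strictly decreases $f$, so the vertex has more than $\ell$ neighbours in $S^-$. This gives (i). Part (ii) holds because $f$ is integer valued. For (iii), let $S=S^+(G)$ and $T=S^+(G+e)$, and let $f'$ correspond to $G+e$. Then
\[
f'(S\cup T)-f'(T)\ge f'(S)-f'(S\cap T)\ge f(S)-f(S\cap T)\ge0,
\]
so $S\cup T$ maximizes $f'$ and $S\subset T$.
\end{proof}

\subsection{Interpolation}

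\begin{prop}\label{prop:interp}
For every $P$ with zero diagonal and entries at most $1$,
\[
\E M(\G(P))\ge n\Lambda(P)-\sum_{u<v}p_{uv}^2 .
\]
\end{prop}

\begin{proof}
For $t\ge0$ and $\lambda\in[0,\infty)^n$, take independently $\Poi(tp_{uv})$ copies of each edge $uv$ and $\Poi(\lambda_v)$ copies of each one-vertex edge $\{v\}$. Let $\Phi(t,\lambda)$ be the expectation of $M$ for this multigraph, and let $m_v(t,\lambda)=\P(v\in S^+)$. These functions are smooth. By Lemma~\ref{lem:lattice}(iii) the events $\{v\in S^+\}$ are increasing. So Lemma~\ref{lem:lattice}(ii) and the Harris inequality give
\[
\nabla_\lambda\Phi=m,\qquad \partial_t\Phi=\sum_{u<v}p_{uv}\P(u,v\in S^+)\ge\tfrac12\langle m,Pm\rangle .
\]
Fix $\beta\in[0,1]^n$, and solve backwards in time
\[
\lambda'(t)=-\tfrac12P\big(m(t,\lambda(t))+\beta\big),\qquad\lambda(1)=0.
\]
The right side is bounded and non-positive, so the solution exists on $[0,1]$ and is non-negative. Along it,
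\begin{multline*}
\frac{d}{dt}\Big(\Phi(t,\lambda(t))-\langle\beta,\lambda(t)\rangle-\frac t2\langle\beta,P\beta\rangle\Big)\\
\ge\tfrac12\langle m,Pm\rangle-\tfrac12\langle m-\beta,P(m+\beta)\rangle-\tfrac12\langle\beta,P\beta\rangle=0 .
\end{multline*}
At time $0$ we have $\Phi(0,\lambda)=\sum_vh(\lambda_v)$, where $h(x)=\E(\Poi(x)-\ell)^+=\int_0^x\Psi_\ell$. Young's inequality gives $h(x)-bx\ge-I(b)$. Therefore
\[
\Phi(1,0)\ge\tfrac12\langle\beta,P\beta\rangle-\sum_vI(\beta_v)=nU_P(\beta).
\]
At $(t,\lambda)=(1,0)$, the underlying simple graph is dominated by $\G(P)$. The expected number of surplus parallel edges is at most $\sum_{u<v}p_{uv}^2$, and each changes $M$ by at most $1$.
\end{proof}

\subsection{Spatial coupling}

The next lemma is a form of threshold saturation. Its proof is the integration argument of \cite{KRU,YJNP}. Inequalities and maxima of vectors are taken coordinatewise.

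\begin{lem}\label{lem:wave}
Let $A$ be a symmetric non-negative $m\times m$ matrix and $J$ a symmetric probability density on $\R$. Let $\gamma\in[0,1]^m$ satisfy $U_A(\beta)<U_A(\gamma)$ whenever $\beta\ge\gamma$ and $\beta\ne\gamma$. Define $b_j:\R\to[0,1]^m$ by $b_j(x)=\gamma$ for $x\le0$, and by
\[
b_0(x)=\mathbf 1,\qquad b_{j+1}(x)=\max\{\gamma,\Psi_\ell(A(J*b_j)(x))\}\qquad\text{for }x>0.
\]
Then each $b_j$ is non-decreasing in $x$, and $b_j(x)\downarrow\gamma$ for every $x$.
\end{lem}

\begin{proof}
Monotonicity in $x$ and in $j$ follows by induction. Let $b=\lim b_j$ and $\lambda=A(J*b)$. Let $\nu_u$ be the Stieltjes measure of the coordinate $b_u$, and let $a=b(\infty)-\gamma$ be the vector of total masses. Fix $\eta>0$. If $b_u(x)>b_u(x-\eta)$, then $b_u(x)>\gamma_u$, so $b_u(x)=\Psi_\ell(\lambda_u(x))$. By convexity of $I$, for every $x$,
\[
I(b_u(x))-I(b_u(x-\eta))\le\lambda_u(x)\big(b_u(x)-b_u(x-\eta)\big).
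\]
Integrate over $x$, divide by $\eta$ and let $\eta\to0$. Since $\lambda_u$ is bounded and continuous,
\[
I(\gamma_u+a_u)-I(\gamma_u)\le\int\lambda_u\,d\nu_u .
\]
Let $F$ be the distribution function of $J$, so that $(J*b_v)(x)=\gamma_v+\int F(x-y)\,\nu_v(dy)$. Since $A$ is symmetric and $F(z)+F(-z)=1$,
\begin{align*}
\sum_u\int\lambda_u\,d\nu_u
&=\langle a,A\gamma\rangle+\sum_{u,v}A_{uv}\iint F(x-y)\,\nu_v(dy)\,\nu_u(dx)\\
&=\langle a,A\gamma\rangle+\tfrac12\langle a,Aa\rangle .
\end{align*}
Thus $U_A(\gamma+a)\ge U_A(\gamma)$, and so $a=0$.
\end{proof}

For integers $N$ and $L$, define a matrix $A^{N,L}$ of order $n=mNL$, indexed by $[m]\times[NL]$. Its entry at $((u,i),(v,i'))$ is $A_{uv}/(2N)$ if $0<|i-i'|\le N$, and $0$ otherwise. If $rN<i\le NL-rN$, then the first $r$ generations of its branching process from $(u,i)$ are distributed as those of $X^A$ from $u$.

\begin{prop}\label{prop:band}
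Let $g(t)=\Lambda(tA)$. For fixed $L$ and $N\to\infty$, the graph $\G(A^{N,L})$ satisfies
\[
\limsup\E C_k/n\le\kappa_-(A),\qquad\limsup\E e_k/n\le g'_+(1).
\]
\end{prop}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:var}. It satisfies the hypothesis of Lemma~\ref{lem:wave}, because $I$ is strictly increasing. Let $J$ be uniform on $[-1,1]$. The functions $b_j$ are monotone and bounded, so their Riemann sums converge uniformly. By induction on $j$, the vectors $\beta_j$ in \eqref{eq:first} satisfy
\[
\beta_j(u,i)\le b_j(i/N)_u+o(1)
\]
uniformly in $(u,i)$. Insert this in \eqref{eq:first}, and let first $N\to\infty$ and then $j\to\infty$. By Lemma~\ref{lem:wave} and dominated convergence on $[0,L]$, the two bounds tend to $m^{-1}\sum_u\Psi_k((A\gamma)_u)=\kappa_-(A)$ and to $Q_A(\gamma)=g'_+(1)$.
\end{proof}

\subsection{Locality}

We need a uniform version of the locality of $M$ from \cite{AS}.

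\begin{lem}\label{lem:F}
For every $T\ge1$ there is a function $F_T(G,v)\in[0,\deg v]$, depending only on the rooted ball of radius $T$ around $v$, such that every finite graph satisfies
\[
M(G)\le\sum_vF_T(G,v)\le M(G)+e(G)/\sqrt T .
\]
\end{lem}

\begin{proof}
Split each edge $uv$ into shares $x_{uv},x_{vu}\ge0$ with sum $1$. Put $\rho_u=\sum_vx_{uv}$ and $\phi(x)=\sum_u(\rho_u-\ell)^+$. By the minimax theorem,
\[
\min_x\phi(x)=\max_{y\in[0,1]^{V(G)}}\Big(\sum_{uv\in E(G)}\min\{y_u,y_v\}-\ell\sum_uy_u\Big)=M(G).
\]
The last equality holds because the bracket equals $\int_0^1f(\{y>s\})\,ds$.

Run the projected subgradient method with step $\eta=T^{-1/2}$. That is, start from $x^0\equiv1/2$, replace $x_{uv}$ by $x_{uv}-\eta(\mathbf 1\{\rho_u>\ell\}-\mathbf 1\{\rho_v>\ell\})$, and truncate to $[0,1]$. Use one coordinate for each edge, and let $x^*$ minimize $\phi$. Then
\[
\|x^{j+1}-x^*\|^2\le\|x^j-x^*\|^2-2\eta(\phi(x^j)-M(G))+\eta^2e(G).
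\]
Summing over $j<T$ gives $T^{-1}\sum_{j<T}\phi(x^j)\le M(G)+e(G)/\sqrt T$. We take $F_T(G,v)=T^{-1}\sum_{j<T}(\rho_v^j-\ell)^+$.
\end{proof}

\begin{prop}\label{prop:formula}
If $A$ is a symmetric non-negative matrix with row sums at most $\Delta$, then
\begin{equation}\label{eq:tree}
|\Lambda(A)-\E F_T(X^A)|\le\Delta/\sqrt T,
\end{equation}
where $F_T$ is evaluated at the root. Moreover, under Assumption~\ref{ass},
\[
\E\big|M(\G(P_n))-n\Lambda(P_n)\big|=o(n).
\]
\end{prop}

\begin{proof}
Let $G=\G(A^{N,L})$ and $n=mNL$, and let $N\to\infty$ with $L$ fixed. Apply Proposition~\ref{prop:interp}, bounding $\Lambda(A^{N,L})$ from below with the test vector $\beta(u,i)=\gamma_u$, where $\gamma$ maximizes $U_A$. This gives
\[
\E M(G)/n\ge\Lambda(A)-O(1/L)-o(1).
\]
For the reverse bound, let $G_t=\G(tA^{N,L})$. Russo's formula and Lemma~\ref{lem:lattice}(i),(ii) give
\[
\frac{d}{dt}\E M(G_t)=\frac1t\,\E e(S^-(G_t))\le\frac1t\,\E e_k(G_t)\le\Delta n .
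\]
Proposition~\ref{prop:band}, applied to $tA$, gives $\limsup\E e_k(G_t)/n\le tg'_+(t)$. By the reverse Fatou lemma,
\[
\limsup\E M(G)/n\le\int_0^1g'_+(t)\,dt=\Lambda(A).
\]
On the other hand, Lemmas~\ref{lem:local} and~\ref{lem:F} give
\[
|\E M(G)/n-\E F_T(X^A)|\le\Delta/\sqrt T+O(T/L)+o(1).
\]
Letting $L\to\infty$ proves \eqref{eq:tree}.

The same two lemmas give $|\E M(\G(P_n))/n-\E F_T(X^{P_n})|\le\Delta/\sqrt T+o(1)$. Combine this with \eqref{eq:tree} for $A=P_n$, and let $T\to\infty$. Finally $\operatorname{Var}M\le\Delta n$ by the Efron--Stein inequality, since one edge changes $M$ by at most $1$.
\end{proof}

\subsection{Completing the proof of the lower bound}

Let $G=\G(P_n)$ and $S=S^-(G)$. Delete each edge of $G$ independently with probability $s$, and call the result $G'$. Using $S$ as a test set,
\[
\E[M(G')\mid G]\ge(1-s)e(S)-\ell|S|=(1-s)M(G)-s\ell|S| .
\]
Since $G'$ has the law of $\G((1-s)P_n)$, Proposition~\ref{prop:formula} and Lemma~\ref{lem:lattice}(i) yield
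\begin{equation}\label{eq:key}
s\ell\,C_k(G)\ge n\big[(1-s)\Lambda(P_n)-\Lambda((1-s)P_n)\big]-o_p(n).
\end{equation}
For any graphon $W$, let $\gamma$ be the maximizer of $U_{(1-s)W}$ from Lemma~\ref{lem:var}. Then
\begin{equation}\label{eq:slope}
\begin{aligned}
(1-s)\Lambda(W)-\Lambda((1-s)W)&\ge(1-s)U_W(\gamma)-U_{(1-s)W}(\gamma)\\
&=sH(\gamma)=s\ell\,\kappa_-((1-s)W).
\end{aligned}
\end{equation}
Taking $W=P_n$ finishes the proof. \qed

\section{Proofs of Theorem~\ref{thm:range} and Corollary~\ref{cor:reg}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $A_m$ be the $m\times m$ matrix whose step graphon is the average of $W$ over the squares of side $1/m$. These graphons are uniformly bounded and converge to $W$ in $L^1$. Hence $\Lambda(tA_m)\to\Lambda(tW)$ for every $t$, and coupling the offspring processes gives $X^{A_m}\to X^W$. Since $F_T$ is at most the degree of the root, it is uniformly integrable. So \eqref{eq:tree} also holds for $W$, with $\Delta=\sup W$, and likewise for $tW$.

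(i) By thinning, $X^{tP_n}\to X^{tW}$ for $t\le1$. Letting $T\to\infty$ in \eqref{eq:tree} shows that $\Lambda(tP_n)\to\Lambda(tW)$. Now \eqref{eq:key} and \eqref{eq:slope} give $C_k\ge n\kappa_-((1-s)W)-o_p(n)$, and we let $s\to0$. The upper bound follows from Theorem~\ref{thm:main} on letting $r\to\infty$.

(ii) Let $P_n$ be $A_n$ with its diagonal replaced by zeros. The theorem of \cite{BCZ} states that $C_k=n\kappa_+(W)+o_p(n)$ whenever the graphons $P_n$ are uniformly bounded and converge to $W$ in the cut metric, and $\kappa_+(tW)$ is continuous at $t=1$. So the upper end is attained.

For the lower end, recall that right derivatives are upper semicontinuous under pointwise convergence of convex functions. Lemma~\ref{lem:var} therefore gives $\limsup\kappa_-(A_m)\le\kappa_-(W)$. Consider the matrices $A_m^{N,L}$ with $L=m$ and $N=N(m)\ge m$. They satisfy Assumption~\ref{ass}, and their branching processes converge to $X^W$. If $N(m)$ grows fast enough, Proposition~\ref{prop:band} gives $\limsup\E C_k/n\le\kappa_-(W)$. Together with (i), this shows that $C_k/n\to\kappa_-(W)$ in probability. Disjoint unions of the two constructions, in suitable proportions, give the intermediate values.

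Finally, every solution of \eqref{eq:fixed} is at most $\beta^+$, and $I$ is strictly increasing. By \eqref{eq:I}, $\kappa_-(W)=\kappa_+(W)$ exactly when $\beta^+$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Here the branching process is $X^W$ with $W\equiv c$. Solutions of \eqref{eq:fixed} are constants, so the maximizers of $U_W$ are those of
\[
u_c(b)=cb^2/2-I(b).
\]
For $c<c_k$ the only solution is $0$, which gives (i). For $c>c_k$, the equation $\mu=c\Psi_\ell(\mu)$ has exactly two positive solutions, and $\mu(c)$ is continuous \cite{JL}. So $u_c$ first decreases, then increases up to $\mu(c)/c$, and then decreases. If $c>c_k^*$, its maximum is positive and is attained at $\mu(c)/c$. Thus $\kappa_-=\kappa_+=\theta(c)$, and (ii) follows from Theorem~\ref{thm:range}(i).

For (iii), the tori in Theorem~\ref{thm:lattice}(i) give the limit $0$. Disjoint copies of $K_{d+1}$ give $\theta(c)$, by \cite{PSW}. Disjoint unions of the two give every value in between. The proof of Theorem~\ref{thm:lattice} does not use (iii).
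\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

We write $x\sim y$ for adjacency in the spread-out lattice, and $B(z,a)$ for the open Euclidean ball. For part (i), the idea is that a vertex of $K$ closest to a large hole must support a deep tree outside the hole. This is so unlikely that a union bound over a whole block is possible.

\subsection{Growth of a hole}

Fix $\max\{c,2\}<c'<c''<c_k^*$. Let $G^+$ be the percolation with parameter $c'/d$. We obtain the percolation with parameter $c/d$ by deleting each edge of $G^+$ with probability $1-c/c'$.

Since $\Psi_\ell(\lambda)\le\lambda^2/2$, the function $u_{c''}$ is strictly decreasing near $0$. It is negative on $(0,1]$, because $c''<c_k^*$. So we may fix $\delta>0$ such that $(c'')^2\delta\le1$ and $u_{c''}(b)<u_{c''}(\delta)$ for all $b>\delta$.

For $B=B(z,\rho R)$, define $\beta_0=\mathbf 1_{B^c}$ and
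\[
\beta_{j+1}(x)=\mathbf 1_{B^c}(x)\,\Psi_\ell\Big(\frac{c''}d\sum_{y\sim x}\beta_j(y)\Big).
\]
This sequence decreases in $j$. In the next lemma we compare a ball with half-spaces, as in \cite{Wei}, and then use the doubly exponential decay familiar from parallel peeling \cite{JMT}.

\begin{lem}\label{lem:hole}
There are a constant $\rho_0$ and an integer $s=O(\log\log d)$ such that, for large $R$, all $z$ and all $\rho\ge\rho_0$, we have $\beta_s\le d^{-2}$ on $B(z,(\rho+2)R)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:wave} with $m=1$, $A=(c'')$ and $\gamma=\delta$, where $J$ is the density of one coordinate of a uniform point in the unit ball. Since $\Psi_\ell(c''\delta)\le\delta/2$, there is $t_0$ with
\[
\Psi_\ell\big(c''(J*b_{t_0-1})(2)\big)<\delta .
\]
Put $\rho_0=t_0^2$. We claim that if $\rho'\ge\rho_0$ and $\beta_t\le\delta$ on $B(z,\rho'R)$, then $\beta_{t+t_0}\le\delta$ on $B(z,(\rho'+1)R)$.

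Take $x$ with $a=|x-z|/R\in[\rho',\rho'+1)$. Let $\omega=(x-z)/|x-z|$ and $\xi(y)=2+\langle y-x,\omega\rangle/R$. If $|y-x|\le t_0R$ and $\xi(y)\le0$, then
\[
|y-z|^2/R^2\le a^2-4a+t_0^2\le(a-1)^2,
\]
so $\beta_{t'}(y)\le\delta$ for all $t'\ge t$. The empirical law of $\langle y,\omega\rangle/R$ over $y\sim0$ converges to $J$ in Kolmogorov distance, uniformly in $\omega$, and the $b_j$ are monotone. Induction on $j<t_0$ therefore gives
\[
\beta_{t+j}(y)\le b_j(\xi(y))+o(1)\qquad\text{for }|y-x|\le(t_0-j)R,
\]
with an error that is uniform in $x$, $z$, $\rho$ and $t$. One more step at $x$ proves the claim.

It follows that $\beta_{(i+2)t_0}\le\delta$ on $B(z,(\rho+i+2)R)$ for every $i$. If $\beta_t\le b$ on a ball, then $\beta_{t+1}\le(c''b)^2/2$ on the concentric ball whose radius is smaller by $R$. So each further step squares $(c'')^2b/2$, which starts at most $1/2$. After $i$ such steps the bound is at most $2^{-2^i}$ on $B(z,(\rho+2)R)$. Take $i=\lceil\log_2(2\log_2d)\rceil$ and $s=(i+2)t_0+i$.
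\end{proof}

Suppose that $|v-z|\ge\rho_0R$. Call $(z,v)$ \emph{stable} if $G^+$ has a subgraph $F$ that contains $v$, avoids $B(z,|v-z|)$, and has degree at least $k$ at every vertex within $F$-distance $s$ of $v$. This event depends only on the edges within Euclidean distance $(s+1)R$ of $v$.

\begin{lem}\label{lem:stable}
For large $R$, each pair $(z,v)$ is stable with probability at most $d^{-3/2}$.
\end{lem}

\begin{proof}
Delete $B=B(z,|v-z|)$ from $G^+$. Let $\mathcal T$ be a breadth-first search tree from $v$, to depth $s+1$, in the remaining graph.

Suppose first that the vertices of $\mathcal T$ span at least two further edges. Together with the tree paths from their ends to $v$, two such edges form a connected graph with $j\le4s+5$ vertices and $j+1$ edges. There are $s^{O(1)}$ possible shapes, and each has at most $(c')^{j-1}(c'/d)^2$ expected copies rooted at $v$. So this case has probability at most $d^{-2}(\log d)^{O(1)}$.

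Suppose next that there is at most one further edge, and that $(z,v)$ is stable. At least three edges of $F$ meet $v$, and all lie in $\mathcal T$. One of them leads to a branch of $\mathcal T$ that the further edge does not touch. Following edges of $F$ in this branch, we find a child of $v$ that is the root of an $\ell$-ary tree of height $s$ in $\mathcal T$. Since $-\log(1-c'/d)\le c''/d$, the tree $\mathcal T$ is dominated by the branching process on $B^c$ with $\Poi(c''/d)$ children at each lattice neighbour. By Lemma~\ref{lem:hole}, this case has probability at most $(c''/d)\sum_{u\sim v}\beta_s(u)\le c''d^{-2}$.
\end{proof}

\subsection{Completing the proof of part (i)}

Let $L=\lceil R\log d\rceil$. For $z\in L\Z^D$, put $B_z=B(z,\rho_0R)$. Call the site $z$ \emph{good} if no pair $(z,v)$ with $\rho_0R\le|v-z|\le2DL$ is stable, and at most $2c'|B_z|$ edges of $G^+$ meet $B_z$. There are $O(d\log^Dd)$ such vertices $v$, so Lemma~\ref{lem:stable} shows that $z$ is good with probability $1-o(1)$. Goodness depends only on the edges within distance $(2D+1)L$ of $z$. By \cite{LSS}, a site process with a fixed range of dependence and density tending to $1$ dominates independent site percolation with density tending to $1$.

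Call $z$ \emph{empty} if $K\cap B_z=\emptyset$. If $z$ is good and empty, then $K$ has no vertex within distance $2DL$ of $z$. Indeed, otherwise a closest vertex $v$ of $K$ would make $(z,v)$ stable. In particular, the neighbours of $z$ in $L\Z^D$ are empty. So emptiness spreads through each cluster of good sites.

Given $G^+$, all edges meeting $B_z$ are deleted with probability at least $e^{-Cd}$ when $z$ is good, for a constant $C$. These events are independent for different $z$, and each makes $z$ empty. Hence almost surely every infinite good cluster consists of empty sites.

For independent site percolation on $\Z^D$, $D\ge2$, with density tending to $1$, the origin lies in the infinite cluster with probability $1-o(1)$. Moreover, the complement of that cluster almost surely has only finite components. Both facts follow from the usual Peierls argument. The first gives $\P(0\in K)\to0$. If $K$ had an infinite component, the corners of the cells of $L\Z^D$ that it visits would form an infinite connected set of sites outside the infinite cluster. The second fact excludes this.

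On the torus, with probability $1-o(1)$ the origin starts a self-avoiding path of $m=\lfloor N/(10DL)\rfloor$ good sites. Indeed, this event only involves a region in which the torus and $\Z^D$ agree. The path contains an empty site with conditional probability at least $1-\exp(-me^{-Cd})$, which tends to $1$ when $(\log N)/d\to\infty$. In that case $0\notin K$. \qed

\subsection{Proof of part (ii)}

Lemma~\ref{lem:local} does not require a finite vertex set, so it gives $\limsup\P(0\in K)\le\theta(c)$. Next restrict the percolation to a box whose side, divided by $R$, tends to infinity. Its branching process converges to $X^W$ with $W\equiv c$. By Theorem~\ref{thm:range}(i), its $k$-core has density $\theta(c)+o_p(1)$. This core lies in $K$, so translation invariance gives $\liminf\P(0\in K)\ge\theta(c)$.

To find an infinite component, fix $c_k^*<c'<c$. Our graph contains the union of independent percolations $G_1$ and $G_2$, with parameters $c'/d$ and $(c-c')/d$. Divide $\Z^D$ into cubic cells of side $\lfloor R/(2\sqrt D)\rfloor$. Any two points of face-adjacent cells are then lattice neighbours. Group the cells into boxes of $L_0^D$ cells, where $L_0$ is a large constant.

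A constant test vector shows that the matrix of $G_1$ in a box has $\Lambda\ge\max u_{c'}-O(1/L_0)>0$. By Propositions~\ref{prop:interp} and~\ref{prop:formula}, with high probability $M>0$, so the $k$-core of $G_1$ in the box is non-empty. The box has $O(d)$ vertices. Hence the expected number of its $j$-sets spanning at least $3j/2$ edges is at most $(C\sqrt{j/d})^j$. For a small constant $\eta>0$, the sum over $4\le j\le\eta d$ is $o(1)$. So with high probability the box contains a connected subgraph of minimum degree at least $k$, with $\Omega(d)$ vertices in some cell.

Each vertex of an adjacent cell has at least $k$ neighbours in $G_2$ among these vertices with probability bounded below, independently. Add all such vertices to the subgraph, and continue along a spanning tree of the cells of the box. Every step uses new edges. With high probability we obtain a connected subgraph of $K$ with $\Omega(d)$ vertices in every cell of the box.

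These events are independent for different boxes. When they hold in two adjacent boxes, an edge between the boxes joins the two subgraphs with probability $1-o(1)$, independently for different pairs. We thus dominate site-bond percolation on $\Z^D$ with both parameters tending to $1$, which almost surely has an infinite cluster. \qed

\section{Proof of Theorem~\ref{thm:bkn}}\label{sec:bkn}

When the core is empty, peeling must start with a rare event. In part (i) we show that a small core in the same place is always more likely than this event. In part (ii) we build a graph in which it is less likely.

We write $e_G$ for numbers of edges of $G$, and call the edges of $G(1/2)$ \emph{retained}. The $t$-core means the $\lceil t\rceil$-core. We put $\mathcal D(q)=q\log(2q)+(1-q)\log(2-2q)$.

\subsection{Proof of part (i)}

Let $t=0.2505d$. Split each vertex of degree more than $2d$ into vertices of degree between $d$ and $2d$. A retained subgraph of minimum degree at least $t$ in the new graph gives one in $G$. So we may assume that all degrees lie in $[d,2d]$.

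For $S\subset V(G)$, let $\pi(S)$ be the probability that the retained edges inside $S$ have a non-empty $t$-core. Let $o$ be an acyclic orientation of $G[S]$, and orient all edges between $S$ and its complement away from $S$. Let $\mathcal E(S,o)$ be the event that every $v\in S$ has fewer than $t$ retained outgoing edges. Put $\vep=5\cdot10^{-5}$.

\medskip
\noindent\textbf{Step I:} \emph{For large $d$, if the $t$-core is empty, then $\mathcal E(S,o)$ occurs for some non-empty connected $S$ and some $o$ such that}
\begin{equation}\label{eq:adm}
\P(\mathcal E(S,o))\le e^{-\vep d|S|}\pi(S).
\end{equation}

Order the vertices so that each has fewer than $t$ retained edges to later vertices, and orient the edges forwards. Put $x_v=1/2-\operatorname{indeg}(v)/d\in[-3/2,1/2]$, and let $\bar x(S)$ be the average of $x_v$ over $S$. Call $S$ \emph{closed} if it contains all in-neighbours of its vertices. For closed $S$, the event $\mathcal E(S,o)$ occurs for the induced orientation $o$, and
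\[
e_G(S)=(1/2-\bar x(S))\,d|S| .
\]

Start with a component of $G$. It is closed and has $\bar x\le0$. Repeatedly delete the last vertex and pass to the component of the remainder with the smallest $\bar x$. This gives a decreasing chain of connected closed sets. It ends at a single vertex, where $\bar x=1/2$. While $\bar x\le0.1$, the current set has at least $0.8d$ vertices, so one step raises $\bar x$ by at most $O(1/d)$. Hence the chain contains sets $S\supset S'$ with
\[
\bar x(S)=0.02+O(1/d),\qquad\bar x(S')=0.1+O(1/d).
\]
Let $r=|S'|/|S|$.

A set $T$ with at least $t|T|$ retained edges contains a non-empty $t$-core. We have $0.4\,\mathcal D(0.2505/0.4)<0.013$ and $0.48\,\mathcal D(0.2505/0.48)<0.00046$. The standard lower bound on binomial tails, applied to $T=S'$ and to $T=S$, gives
\begin{equation}\label{eq:obst}
\pi(S)\ge\exp\big(-d|S|\min\{0.013r,\ 0.00046\}\big).
\end{equation}

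A vertex $v$ has at least $(1/2+x_v)d$ outgoing edges, and these edge sets are disjoint for different $v$. By Hoeffding's inequality,
\[
\P(\mathcal E(S,o))\le\exp\Big(-d\sum_{v\in S}\varphi(x_v)\Big),
\]
where $\varphi(x)=(x-0.001)^2/(1+2x)$ for $x\ge0.001$, and $\varphi(x)=0$ otherwise. This function is convex, and $\varphi(0.1)>0.008$. Moreover $\varphi(x)\ge0.03x-0.00027$ for all $x$. For $x\ge0.001$ this says that $0.94x^2-0.03146x+0.000271\ge0$, and the discriminant is negative. Use Jensen's inequality on $S'$ and the linear bound on $S\setminus S'$. We get
\begin{align*}
\frac1{|S|}\sum_{v\in S}\varphi(x_v)&\ge0.008r+0.03(0.02-0.1r)-0.00027(1-r)-o(1)\\
&=0.00033+0.00527r-o(1).
\end{align*}
For every $r\ge0$, the quantity $0.00033+0.00527r$ exceeds the minimum in \eqref{eq:obst} by at least $5.6\cdot10^{-5}$. The worst case is $r=0.00046/0.013$. This proves \eqref{eq:adm}.

\medskip
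\noindent\textbf{Step II:} \emph{The union bound.} Let $\mathcal N(S)$ be the event that the retained edges of $G-S$ have an empty $t$-core. It is independent of all edges meeting $S$. Let $\mathcal C(S)$ be the event that $\mathcal N(S)$ holds and $S$ contains a non-empty retained $t$-core. Thus $\P(\mathcal C(S))=\pi(S)\P(\mathcal N(S))$.

An acyclic orientation is determined by its in-degrees, so $G[S]$ has at most $(2d+1)^{|S|}$ of them. Summing over the pairs that satisfy \eqref{eq:adm},
\begin{align*}
\P(\text{the $t$-core is empty})&\le\sum_{(S,o)}\P(\mathcal E(S,o))\,\P(\mathcal N(S))\\
&\le\E\sum_{S\text{ connected}}\big((2d+1)e^{-\vep d}\big)^{|S|}\mathbf 1_{\mathcal C(S)} .
\end{align*}
Fix an outcome, and let $S_0$ be a smallest connected set for which $\mathcal C(S_0)$ holds, if there is one. Every $S$ for which $\mathcal C(S)$ holds must meet $S_0$, since otherwise $\mathcal N(S)$ fails. A vertex lies in at most $(2ed)^j$ connected $j$-sets. So at most $j(2ed)^j$ sets of size $j$ contribute. For every outcome, the last sum is therefore at most
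\[
\sum_{j\ge1}j\big(2ed(2d+1)e^{-\vep d}\big)^j=o(1).
\]
This proves part (i). \qed

\subsection{Proof of part (ii)}

As in \cite{BKN}, we use a layered graph in which one rare event starts a cascade. The new point is that the layers grow, so that the cascade starts in a small layer but travels through large ones. Let $t=0.32d$ and $\delta=10^{-4}$. All sizes and degrees below are meant up to a factor $1+o(1)$.

A \emph{unit} consists of independent sets $L_0,\dots,L_h$, $Y=L_{h+1}$ and $Z$, which we call layers. Their sizes are
\[
|L_0|=d,\qquad|L_1|=\frac d{0.37},\qquad|L_{i+1}|=\frac{0.63}{0.37}|L_i|\ \ (1\le i\le h),\qquad|Z|=0.63|Y|,
\]
where the constant $h$ is so large that $|Y|\ge d/\delta^4$. Arrange $N=\lceil e^{0.07d^2}\rceil$ units in a cycle. Each vertex of $L_{i+1}$ has $0.37d$ neighbours in $L_i$, for $0\le i\le h$. Each vertex of $Y$ also has $0.26d$ neighbours in the layer $Z$ of its own unit, and $0.37d$ in that of the previous unit.

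For each kind of pair of adjacent layers, we use one fixed bipartite graph of the required density $\varrho$. We choose it nearly biregular and such that all subsets $A,B$ of the two layers satisfy
\begin{equation}\label{eq:mix}
e_G(A,B)\le\varrho|A||B|+O\big(\sqrt{d|A||B|}\big).
\end{equation}
A random bipartite graph has these properties with high probability. All degrees in $G$ are then $(1+o(1))d$.

The \emph{inputs} of $Y$ are $L_h$ and the previous layer $Z$. The input of $Z$ is the layer $Y$ of its own unit. A vertex of $Y$ or $Z$ has at most $0.63d$ neighbours outside any one of its inputs.

Let $X(A,B)$ be the number of retained edges between $A$ and $B$, and put $L_{-1}=\emptyset$. We claim that the following three events hold with high probability.

\begin{enumerate}[(a)]
\item In some unit, for all $0\le i\le h$, every vertex of $L_i$ has fewer than $t$ retained edges to $L_{i+1}$.
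\item For all subsets $A,B$ of two adjacent layers, one of which is a layer $Y$, we have $X(A,B)\le e_G(A,B)/2+\delta^2d|Y|$.
\item No unit has an index $0\le i<h$ and sets $A\subset L_{i+1}$, $B\subset L_i$ such that
\[
|B|\ge0.86|L_i|,\qquad X(A,B)\ge0.86\,e_G(A,B),\qquad X(A,B)+X(B,L_{i-1})\ge t|B| .
\]
\end{enumerate}

In a given unit, the condition in (a) for $i=0$ has probability $\exp(-(\mathcal D(0.32)+o(1))d^2)$, and $\mathcal D(0.32)<0.067$. The conditions for $i\ge1$ are independent of it, and hold with high probability since $0.63/2<0.32$. The units are independent, so (a) follows from the choice of $N$.

In (b) and (c) there are $Ne^{O(d)}$ choices of sets. By Hoeffding's inequality, each choice violates (b) with probability at most $\exp(-2\delta^4d|Y|)\le e^{-2d^2}$. A choice that violates (c) satisfies
\[
1.8\,X(A,B)+\tfrac13X(B,L_{i-1})\ge1.26\,e_G(A,B)+\tfrac13t|B| .
\]
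We have $\log\frac{1+e^{1.8}}2<1.26$ and $\log\frac{1+e^{1/3}}2<0.181$. By the exponential Markov inequality, this has probability at most
\[
\exp\big(0.181\,e_G(B,L_{i-1})-t|B|/3\big)\le e^{-0.09d^2}.
\]
Here we used $|B|\ge0.86d$ when $i=0$. When $i\ge1$ we used $|B|\ge0.86d/0.37$ and $e_G(B,L_{i-1})\le(0.37+o(1))d|B|$. This proves the claim.

Assume (a)--(c), and suppose that the $t$-core $K$ is non-empty. For a layer $L$, put $\sigma(L)=|K\cap L|/|L|$, and call $L$ \emph{heavy} if $\sigma(L)>\delta$. Applying \eqref{eq:mix} to a layer with the largest $\sigma$ gives $t\le(\sigma+o(1))d$. So some layer is heavy.

Suppose that a layer $L$ of type $Y$ or $Z$ is heavy while one of its inputs is not. By \eqref{eq:mix} and (b),
\[
t|K\cap L|\le\tfrac12(0.63+\delta+o(1))d|K\cap L|+3\delta^2d|Y|\le(0.315+6\delta)d|K\cap L|,
\]
which is false. In the unit given by (a), the core misses $L_0,\dots,L_h$. Going round the cycle from this unit, we see that no layer $Y$ or $Z$ is heavy.

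Now take a unit with a heavy layer, and let $L_{i+1}$ be its heavy layer of largest index, so that $i<h$. Put $A=K\cap L_{i+1}$. By \eqref{eq:mix}, at most $(\delta+o(1))d|A|$ edges join $A$ to $K\cap L_{i+2}$. Hence $i\ge0$, and $B=K\cap L_i$ satisfies
\[
(0.32-\delta-o(1))d|A|\le X(A,B)\le e_G(A,B)\le(0.37\sigma(L_i)+o(1))d|A| .
\]
As $0.3199/0.37>0.86$, the first two inequalities in (c) hold. The third holds because $B\subset K$. This contradicts (c), so $K$ is empty. \qed

\end{document}
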